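# Lorentzian patchwork globalization without the patchwork

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran, Napper and Rott proved that a local upper bound on the timelike curvature of a Lorentzian pre-length space is global if timelike geodesics are unique and vary continuously. Their proof triangulates a large triangle and repeatedly applies the Lorentzian gluing lemma. We give a short proof that uses neither step. If comparison fails, a first-order argument moves the failure into the past along one geodesic, until it lies in a comparison neighbourhood. The only geometric result we quote is the law of cosines in the model planes. The proof covers every curvature bound $K\in\mathbb R$, and it shows that two hypotheses of the original theorem are unnecessary.

## 1. Introduction

### Setting

A *Lorentzian pre-length space* [KS] is a metric space $X$ with a preorder $\le$, a transitive relation $\ll$ contained in $\le$, and a lower semicontinuous function $\tau:X\times X\to[0,\infty]$ such that
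$$\tau(x,y)>0\iff x\ll y,\qquad \tau(x,z)\ge\tau(x,y)+\tau(y,z)\quad\text{for }x\le y\le z .$$
A *geodesic* is a causal curve whose $\tau$-length equals the time separation of its endpoints. Subarcs of geodesics are geodesics, and $\tau$ is additive along them.

Fix $K\in\mathbb R$, and let $\mathbb L^2(K)$ be the Lorentzian model plane of curvature $K$. Put $D=\pi/\sqrt{-K}$ if $K<0$, and $D=\infty$ otherwise.

A *triangle* consists of points $x\ll y\ll z$ with $\tau(x,z)<D$ and three geodesics joining them. It has a comparison triangle $\bar x\ll\bar y\ll\bar z$ in $\mathbb L^2(K)$ with the same side lengths. A point $p$ on a given side corresponds to the point $\bar p$ of the model side at the same distances from the endpoints. The triangle *satisfies comparison* if
$$\tau(p,q)\ge\tau(\bar p,\bar q)\qquad\text{for all }p,q\text{ on its sides.}$$

Following [BNR], an open set $U$ is a *$(\le K)$-comparison neighbourhood* if:

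- (i) the set $(U\times U)\cap\tau^{-1}([0,D))$ is open, and $\tau$ is continuous on it;
- (ii) any $p,q\in U$ with $0<\tau(p,q)<D$ are joined by a geodesic in $U$;
- (iii) all triangles in $U$ satisfy comparison.

The space has timelike curvature bounded above by $K$ *locally* if such sets cover it, and *globally* if $X$ is such a set.

Suppose that any $p,q$ with $0<\tau(p,q)<D$ are joined by a unique geodesic, and that it is timelike. Its constant-speed parametrization $G(p,q,\cdot):[0,1]\to X$ then defines the *geodesic map*
$$G:\tau^{-1}((0,D))\times[0,1]\to X.$$

### The known result

**Theorem A** (Beran–Napper–Rott [BNR, Theorem 4.5]). *Let $X$ be a strongly causal, non-timelike locally isolating, regular Lorentzian pre-length space with timelike curvature locally bounded above by $K$. Suppose that* (i) *and* (ii) *hold for $U=X$, that geodesics between points with $0<\tau<D$ are unique, and that $G$ is continuous. Then $X$ has timelike curvature globally bounded above by $K$.*

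Here *regular* means that geodesics between timelike related points are timelike.

To my knowledge, the proof in [BNR] is the only one in the literature. It follows Alexandrov's patchwork for metric spaces [A], [BH, Proposition II.4.9]. The triangle is filled with a fan of geodesics, and the fan is covered by a doubly indexed family of carefully placed timelike diamonds. It is then cut into small triangles, all of whose edges must be timelike.

The pieces are reassembled with the gluing lemma of Beran and Rott [BR1, Lemma 4.3.1 and Corollary 4.3.2]. That lemma carries much of the difficulty. Its proof rests on Lorentzian versions of Alexandrov's lemma and on nested case distinctions.

Later work includes a majorization theorem for comparison neighbourhoods [BR2], and a Cartan–Hadamard theorem [EG] giving conditions under which geodesics are unique and vary continuously.

### What is new

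We give a direct proof of the following statement.

**Theorem B.** *Let $X$ be a Lorentzian pre-length space such that:*

- **(H1)** *$\tau$ is continuous on $\tau^{-1}([0,D))$;*
- **(H2)** *any $p,q$ with $0<\tau(p,q)<D$ are joined by a unique geodesic, this geodesic is timelike, and $G$ is continuous;*
- **(H3)** *$X$ is covered by open sets $U$ such that every triangle with vertices in $U$ satisfies comparison.*

*Then every triangle in $X$ satisfies comparison.*

Theorem B implies Theorem A. Indeed, (H1) and (H2) are among the hypotheses of Theorem A. If the vertices of a triangle lie in a comparison neighbourhood, then so do its sides, by (ii) and uniqueness. This gives (H3). Strong causality and the non-isolation hypothesis are not needed.

The proof first considers only the distances from the earliest vertex $x$ of a triangle to the opposite side. The new step is Lemma 4: if a segment violates comparison with respect to $x$, then so does an earlier segment. Proposition 5 repeats this step finitely many times along one geodesic. We never triangulate, glue model triangles together, or define angles between curves in $X$.

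The auxiliary ideas have precedents. Lemma 1 is the algebraic part of Alexandrov's lemma, and Lemma 2 is a standard use of it. Section 5 is a variant of the reduction to one-sided comparison in [BMS] and [BKR, Proposition 3.3]. Passing from one bad configuration to another is familiar from proofs of Toponogov's theorem for lower curvature bounds, such as [HSW]. All the steps we need are proved below.

## 2. The law of cosines

A triangle $x\ll y\ll z$ lies in the diamond $J=\{p:x\le p\le z\}$. This set contains all geodesics between its points, so it inherits (H1)–(H3). On $J\times J$ we have $\tau\le\tau(x,z)<D$. Replacing $X$ by $J$, we assume from now on that

$$\tau<D\ \text{ and }\ \tau\text{ is continuous on all of }X\times X.$$

Then $\ll$ is open. It is also irreflexive, because $2\tau(p,p)\le\tau(p,p)<\infty$. All our assumptions are invariant under time reversal.

Call $p$ and $q$ *related* if $p\ll q$ or $q\ll p$. In that case $|pq|=|qp|>0$ denotes their time separation, and the *segment* $[pq]=[qp]$ is the geodesic between them. A round bracket omits an endpoint. Any three pairwise related points are the vertices of a triangle.

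Define
$$\operatorname{sn}''=K\operatorname{sn},\quad \operatorname{sn}(0)=0,\quad \operatorname{sn}'(0)=1,\qquad \operatorname{md}t=\int_0^t\operatorname{sn},\qquad \operatorname{cn}=\operatorname{sn}'=1+K\operatorname{md}.$$
For $K=-1,0,1$ we have $\operatorname{sn}t=\sin t,\ t,\ \sinh t$ respectively. On $(0,D)$ the function $\operatorname{sn}$ is positive, so $\operatorname{md}$ is strictly increasing.

For pairwise related points $a,v,c$, define the real number $C_a(v,c)$ by
$$\operatorname{md}|vc|=\operatorname{md}|av|\,\operatorname{cn}|ac|+\operatorname{md}|ac|-C_a(v,c)\,\operatorname{sn}|av|\,\operatorname{sn}|ac|. \tag{1}$$
It depends continuously on the three distances. Since $\operatorname{cn}=1+K\operatorname{md}$, it is symmetric:
$$C_a(v,c)=C_a(c,v).$$

The law of cosines [BS, Lemma 2.4] states that, for a triangle in $\mathbb L^2(K)$,
$$C_a(v,c)=-\langle e,e'\rangle ,$$
where $e,e'$ are the unit vectors at $a$ pointing to $v$ and $c$, and the signature is $(-,+)$. Thus in the model, $C_a(v,c)$ is unchanged when $v$ and $c$ slide along their sides towards $a$, provided they stay related.

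This has two consequences for a triangle in $X$ with vertices $a,v,c$ in any time order. First, let $p\in(av]$ and $q\in(ac]$. If $p,q$ are related and $\bar p,\bar q$ are related, subtracting two instances of (1) gives
$$C_a(v,c)-C_a(p,q)=\frac{\operatorname{md}|pq|-\operatorname{md}|\bar p\bar q|}{\operatorname{sn}|ap|\,\operatorname{sn}|aq|}. \tag{2}$$

Second, let $m\in[ac]$ and $t=|am|\to0$. Then (1) gives $\operatorname{md}|\bar v\bar m|=\operatorname{md}|va|-t\,C_a(v,c)\operatorname{sn}|va|+O(t^2)$, and hence
$$|\bar v\bar m|=|va|-t\,C_a(v,c)+O(t^2). \tag{3}$$
We use such expansions only for fixed triangles, so no uniformity of the error is required.

**Lemma 1.** *Let $q\in(ac)$, and let $v$ be related to $a$, $q$ and $c$. The following are equivalent:*

- (a) $C_a(v,q)\le C_a(v,c)$;
- (b) $C_q(v,a)+C_q(v,c)\ge0$;
- (c) $C_c(v,q)\le C_c(v,a)$.

*Proof.* Put $r=|aq|$ and $s=|qc|$, so that $|ac|=r+s$. By (1) and the addition formulas, the two expressions
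$$\operatorname{sn}|va|\,\operatorname{sn}r\,\operatorname{sn}(r+s)\,\bigl[C_a(v,c)-C_a(v,q)\bigr],\qquad \operatorname{sn}|vq|\,\operatorname{sn}r\,\operatorname{sn}s\,\bigl[C_q(v,a)+C_q(v,c)\bigr]$$
both equal
$$\operatorname{sn}(r+s)\operatorname{md}|vq|-\operatorname{sn}s\,\bigl(\operatorname{md}|va|-\operatorname{md}r\bigr)-\operatorname{sn}r\,\bigl(\operatorname{md}|vc|-\operatorname{md}s\bigr).$$
For the first expression, the terms not involving $v$ agree by the identity
$$\operatorname{md}(r+s)\operatorname{sn}r-\operatorname{md}r\,\operatorname{sn}(r+s)=\operatorname{md}r\,\operatorname{sn}s+\operatorname{md}s\,\operatorname{sn}r .$$
So (a) is equivalent to (b). Exchanging $a$ and $c$ shows that (c) is equivalent to (b). ∎

**Definition.** If these conditions hold, we say that $[ac]$ is *$v$-good at $q$*. For $v$ related to $a$ and $c$, the segment $[ac]$ is *$v$-good* if it is $v$-good at every $q\in(ac)$ related to $v$. Otherwise it is *$v$-bad*.

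Suppose that $v$ is the earliest or the latest of the points $v,a,c$. Then $v$ is related to all points of $[ac]$, and the same is true in the model. By (2) with $p=v$, the segment $[ac]$ is $v$-good exactly when $|vq|\ge|\bar v\bar q|$ for all $q\in[ac]$. In particular, it is $v$-good if the triangle satisfies comparison. For such $v$, formula (3) gives, at either endpoint $a$ of a $v$-good segment,
$$|vm|\ge|va|-t\,C_a(v,c)+O(t^2)\qquad(m\in[ac],\ t=|am|\to0). \tag{4}$$

## 3. Three lemmas on good segments

**Lemma 2 (goodness is local).** *Let $x\ll y\ll z$. If all sufficiently short subsegments of $[yz]$ are $x$-good, then so is $[yz]$.*

*Proof.* Given $q\in(yz)$, choose a partition $y=q_0\ll\dots\ll q_N=z$ of $[yz]$ that contains $q$ and is so fine that every $[q_{i-1}q_{i+1}]$ is $x$-good.

We claim that $[yq_{i+1}]$ is $x$-good at $q_i$ for $1\le i<N$. This holds for $i=1$. If it holds for $i-1$, then (c) and (b) give
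$$C_{q_i}(x,y)+C_{q_i}(x,q_{i+1})\ \ge\ C_{q_i}(x,q_{i-1})+C_{q_i}(x,q_{i+1})\ \ge\ 0,$$
so it holds for $i$. By (a), the numbers $C_y(x,q_i)$, $1\le i\le N$, are nondecreasing. Hence $C_y(x,q)\le C_y(x,z)$. ∎

The next lemma expresses the fact that a geodesic cannot be lengthened by a detour.

**Lemma 3 (exchange).** *Let $x\ll a\ll z$, and let $b\in(xz)$ be related to $a$. If $[ba]$ is both $x$-good and $z$-good, then $[xz]$ is $a$-good at $b$.*

*Proof.* The segment $[ba]$ lies in the future of $x$ and in the past of $z$. Let $m\in[ba]$ and $t=|bm|\to0$. The reverse triangle inequality and (4) give
$$|xz|\ \ge\ |xm|+|mz|\ \ge\ |xb|+|bz|-t\,\bigl[C_b(x,a)+C_b(z,a)\bigr]+O(t^2).$$
Since $|xb|+|bz|=|xz|$, the bracket is nonnegative. By the symmetry of $C$, this reads $C_b(a,x)+C_b(a,z)\ge0$, which is condition (b). ∎

**Lemma 4 (stepping back).** *Let $x\ll a\ll c$, and suppose that $[ac]$ is $x$-bad. Then there is a point $q\in(ac]$ with the following property: if $b\in(xq)$, $b\ll a$, and the triangle $b\ll a\ll q$ satisfies comparison, then $[ba]$ is $x$-bad.*

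*Proof.* The function $\varphi(m)=C_a(x,m)$ is continuous on $(ac]$. Since $[ac]$ is $x$-bad, there is $q_0\in(ac)$ with $\varphi(q_0)>\varphi(c)$. For small $\eta>0$, the function $\varphi(m)+\eta|am|$ is still larger at $q_0$ than at $c$. Let $q$ minimize it on $[q_0c]$. Then $q\ne q_0$, and
$$\varphi(m)\ge\varphi(q)+\eta t\qquad\text{for }m\in[q_0q),\ t=|mq|. \tag{5}$$

Let $b$ be as in the statement, and suppose that $[ba]$ is $x$-good. Since the triangle $b\ll a\ll q$ satisfies comparison, $[ba]$ is $q$-good and $[aq]$ is $b$-good. By Lemma 3, $[xq]$ is $a$-good at $b$. In the form (c), this says
$$C_q(a,b)\le C_q(a,x).$$
Now let $m\in[q_0q)$ and $t=|mq|\to0$. Using (4) for the $b$-good segment $[aq]$, and then the last inequality, we obtain
$$
\begin{aligned}
|xm|\ \ge\ |xb|+|bm|\ &\ge\ |xb|+|bq|-t\,C_q(b,a)+O(t^2)\\
&\ge\ |xq|-t\,C_q(x,a)+O(t^2)\ =\ |\bar x\bar m|+O(t^2).
\end{aligned}
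$$
The bars refer to the comparison triangle of $x\ll a\ll q$, and the equality is (3). Formula (2) at the vertex $a$ of this triangle now gives
$$\varphi(m)-\varphi(q)=\frac{\operatorname{md}|\bar x\bar m|-\operatorname{md}|xm|}{\operatorname{sn}|ax|\,\operatorname{sn}|am|}\le O(t^2).$$
This contradicts (5). ∎

## 4. Descent along one geodesic

**Proposition 5.** *In every triangle $x\ll y\ll z$, each side is good for the opposite vertex.*

*Proof.* **The side $[yz]$.** In this part, "bad" means $x$-bad, and all bad segments lie in the future of $x$. Convergence of segments means uniform convergence of their future-directed constant-speed parametrizations on $[0,1]$.

Suppose that $[yz]$ is bad. By Lemma 2 it has arbitrarily short bad subsegments. By compactness, a sequence of them converges to a point $w\in[yz]$.

Take a partition $x=p_0\ll p_1\ll\dots\ll p_n=w$ of $[xw]$. Put $\sigma_i=[p_ip_{i+1}]$ for $i<n$, and let $\sigma_n$ be the constant curve at $w$. We choose the partition so fine that, for $1\le i\le n$, the arc $\sigma_{i-1}\cup\sigma_i$ lies in an open set $U_i$ as in (H3). We show by downward induction that

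$$\sigma_i\ \text{ is a limit of bad segments for } i=n,n-1,\dots,1.$$

This holds for $i=n$ by the choice of $w$. Let $i\ge2$, and let $[a_kc_k]\to\sigma_i$ be bad segments with $a_k\ll c_k$. In particular, $a_k\to p_i$. Let $q_k\in(a_kc_k]$ be given by Lemma 4. After passing to a subsequence, $q_k\to q\in\sigma_i$.

By uniqueness, $[xq]$ is a subsegment of $[xw]$. Hence $p_{i-1}=G(x,q,\lambda)$ for some $\lambda\in(0,1)$. Put
$$b_k=G(x,q_k,\lambda)\in(xq_k).$$
By continuity of $G$, we have $b_k\to p_{i-1}$. So for large $k$ we have $b_k\ll a_k\ll q_k$, and these three points lie in $U_i$. Their triangle satisfies comparison, so Lemma 4 shows that $[b_ka_k]$ is bad. Since $G$ is continuous and $[0,1]$ is compact, $[b_ka_k]\to[p_{i-1}p_i]=\sigma_{i-1}$. This completes the induction.

The case $i=1$ yields a bad segment with both endpoints in $U_1$. But $x\in U_1$ as well, so that segment is $x$-good by (H3). This contradiction shows that $[yz]$ is $x$-good.

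**The side $[xy]$.** It is $z$-good by time reversal.

**The side $[xz]$.** Let $b\in(xz)$ be related to $y$. Both $b$ and $y$ lie in the future of $x$ and in the past of $z$. The first two parts apply to all triangles, so $[by]$ is $x$-good and $z$-good. By Lemma 3, $[xz]$ is $y$-good at $b$. ∎

## 5. Proof of Theorem B

Let $p,q$ lie on the sides of a triangle $x\ll y\ll z$. We must show that $\tau(p,q)\ge\tau(\bar p,\bar q)$. We may assume that $\bar p\ll\bar q$, since otherwise the right side is zero.

**Step 1: the inequality holds if $p\ll q$.** If the two points lie on the same side, it is an equality. Otherwise we can name the vertices $v,u,w$ so that $p\in(vu]$ and $q\in(vw]$.

After reversing time and exchanging $p$ with $q$ if necessary, we may assume that $v\ne z$. Then $v\ll w$. The only alternative would be $v=y$ and $w=x$, which would force $q\ll y\ll p$. Hence $p\ll q\le w$, so $p$ is related to $w$.

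We now have
$$C_v(p,q)\ \le\ C_v(p,w)\ \le\ C_v(u,w).$$
Indeed, by Proposition 5 the side $[vw]$ of the triangle with vertices $v,p,w$ is $p$-good, which gives the first inequality. The side $[vu]$ of the original triangle is $w$-good, which gives the second. (They are trivial if $q=w$ or $p=u$, respectively.) By (2), $|pq|\ge|\bar p\bar q|$.

**Step 2: the general case.** Put $\delta=\tau(\bar p,\bar q)>0$. For $s\in[0,1]$, slide $p_s$ from $p$ to the past endpoint of its side, and slide $q_s$ from $q$ to the future endpoint of its side. The reverse triangle inequality gives $\tau(\bar p_s,\bar q_s)\ge\delta$ for all $s$.

By Step 1, the continuous function $f(s)=\tau(p_s,q_s)$ takes no value in $(0,\delta)$. Since $p_1$ and $q_1$ are vertices, $f(1)=\tau(\bar p_1,\bar q_1)\ge\delta$. The intermediate value theorem gives $f(0)\ge\delta$, that is,
$$\tau(p,q)\ge\tau(\bar p,\bar q).$$
This proves Theorem B, and hence Theorem A. ∎
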